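\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{Notation}[equation]{\bf Notation}
\newtheorem{Rem}[equation]{Remark}
\newtheorem{Def}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\gD}{\Delta}
\newcommand{\gd}{\delta}
\newcommand{\gl}{\lambda}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dmin}{d_{\min}}

\begin{document}
\parskip=3pt

\title[]{Symplectic periods and regular multisegments for $p$-adic $GL(2N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22E50}
\keywords{Symplectic period, distinguished representation, multisegment, quiver Hecke algebra}

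\begin{abstract}
The irreducible representations of $p$-adic $GL(2N)$ having a symplectic period are determined among all those with regular multisegment. A necessary condition and a sufficient condition are proved for arbitrary irreducible representations.
\end{abstract}

\maketitle

\section*{Introduction}

A representation of $GL(2N,F)$, $F$ a $p$-adic field, has a symplectic period, or is \emph{distinguished}, if it carries a nonzero $Sp(2N,F)$-invariant linear form. Heumos and Rallis (\cite{HR}) proved that for an irreducible representation this form is unique up to a scalar, and that it never exists for a generic one. It is an open problem to decide, from the multisegment $\fm$, whether the Langlands quotient $L(\fm)$ is distinguished. In this article the problem is solved for all multisegments that are \emph{regular} in the sense of \cite{LM}, that is, whose segments have distinct beginnings and distinct ends.

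The answer is known for unitary representations (\cite{OS07,OS08}), for $GL(4)$ and $GL(6)$ (\cite{Mitra}), and for ladder representations (\cite{MOS}). Ladders are the regular multisegments whose beginnings and ends occur in the same order; in a general regular multisegment they are related by an arbitrary permutation. We show that for regular $\fm$, $L(\fm)$ is distinguished exactly when $\fm$ is of \emph{Speh type}, meaning $\fm=\fn+\nu\fn$ for some $\fn$, where $\nu=|\det|$. This condition is shown to be necessary for every $\fm$, and to be sufficient whenever a numerical inequality holds. The statement is Theorem \ref{thm:main}. We do not obtain a classification for all $\fm$: when the inequality fails, both answers occur (\S\ref{subsec:examples}).

The difficulty is to show that an invariant form on a standard module passes to the Langlands quotient. We deform the representation, with one parameter for each segment of $\fn$. The forms belonging to different multisegments are then congruent along certain hyperplanes. By induction, these congruences and the positive grading of the quiver Hecke algebra bound from below the order to which the form vanishes on the maximal submodule.

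The closest earlier work is that of Mitra, Offen and Sayag (\cite{MOS}). They prove that Speh type is necessary when no segment is repeated, and reduce the general case to a combinatorial hypothesis. Our proof of necessity uses the same orbit analysis, one segment at a time, and avoids that hypothesis. Our proof of sufficiency uses their theorem for ladders with four segments. Combining congruences along hyperplanes with a degree bound is an idea from the theory of moment graphs (\cite{BM}), and the graded deformations are the affinizations of \cite{KKK}.

Section 1 fixes notation and states the known results that are used. The necessary condition is proved in Section 2. Section 3 studies two products of Speh representations and their invariant forms. The key estimate is in Section 4, and the sufficient condition is derived from it in Section 5.

\section{Preliminaries}

\subsection{Multisegments}\label{subsec:ms}
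Let $F$ be a finite extension of $\mathbf Q_p$ with residue field of order $q$, and put $G_r=GL(r,F)$. Representations are smooth and complex, and $\times$ is normalized parabolic induction. We use the results of \cite{BZ,Zel} freely.

Fix an irreducible cuspidal representation $\rho$ and put $\rho_a=\nu^a\rho$, $a\in\Z$. The set of all $\rho_a$ is a \emph{cuspidal line}. A segment $\gD=[b,e]$, $b\leq e$, is the set $\{\rho_b,\dots,\rho_e\}$; it has \emph{beginning} $b$ and \emph{end} $e$, and $\nu\gD=[b+1,e+1]$. Write $[a]=[a,a]$. The essentially square integrable representation attached to $\gD$ is $\gd(\gD)$. Its nonzero Jacquet modules for maximal parabolic subgroups are
\begin{equation}\label{eqn:jac}
\gd([c+1,e])\boxtimes\gd([b,c]).
\end{equation}

A multisegment $\fm$ is a finite sum of segments, possibly on several lines. The standard module $\gl(\fm)$ is the product of the $\gd(\gD)$, $\gD\in\fm$. On each line the factors may be taken in any order in which the beginnings weakly decrease, or in any order in which the ends weakly decrease. The unique irreducible quotient $L(\fm)$ occurs once in $\gl(\fm)$. We write $Z(\fm)$ for the irreducible representation attached to $\fm$ in Zelevinsky's classification. Factors on different lines commute, and irreducibility, heads and socles may be determined one line at a time. The contragredient composed with transpose inverse is a duality that fixes irreducible representations and reverses products.

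The Speh representation attached to $\gD=[b,e]$ is
$$u(\gD):=L(\gD+\nu\gD)=Z([b,b+1]+\dots+[e,e+1]).$$
By the irreducibility criterion for products of Speh representations (\cite{Tadic}),
\begin{equation}\label{eqn:nested}
u(\gD_1)\times\dots\times u(\gD_r)\text{ is irreducible if }\gD_1\supseteq\dots\supseteq\gD_r.
\end{equation}
In particular the factors of such a product commute.

\begin{Def}\label{def:d}
For $\gD'=[b',e']$ and $\gD=[b,e]$ on the same line and $s=1,2$, write
$$\gD'\prec_s\gD\quad\text{when}\quad b'+s\leq b\leq e'+s\leq e.$$
For $\fn=\gD_1+\dots+\gD_k$ put
$$\ell_s(\fn)=\#\{(i,j):\gD_j\prec_s\gD_i\},\qquad d(\fn)=\ell_1(\fn)-\ell_2(\fn).$$
\end{Def}

The pairs $\gD'\prec_1\gD$ are the linked pairs. A linked pair is called \emph{tight} if $b=b'+1$ or $e=e'+1$. An \emph{elementary operation} replaces a linked pair by its union and its intersection, the latter being omitted if empty. Write $\fn'\leq\fn$ if $\fn'$ is obtained from $\fn$ by a (possibly empty) sequence of such operations. This is a partial order, and we set
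$$\dmin(\fn)=\min\{d(\fn'):\fn'\leq\fn\}.$$

\begin{Rem}
The number $\ell_s(\fn)$ is the order of the pole at $s$ of the Rankin--Selberg $L$-function of $L(\fn)\times L(\fn)^\vee$. This will not be used.
\end{Rem}

\subsection{Symplectic periods}\label{subsec:per}
Let $H_N=Sp(2N,F)$. For a representation $M$ of $G_{2N}$ put $\Per(M)=\Hom_{H_N}(M,\C)$. The following facts are known.
\begin{enumerate}[(a)]
\item An irreducible generic representation of $G_{2N}$, $N>0$, is not distinguished (\cite{HR}).
\item Let $\pi_1,\dots,\pi_k$ be irreducible and distinguished. Then $\nu^{t_1}\pi_1\times\dots\times\nu^{t_k}\pi_k$ has a nonzero family of invariant forms that is a Laurent polynomial in the $q^{t_i}$. In particular $\pi_1\times\dots\times\pi_k$ is distinguished (\cite{BD}; see also \cite{OS07}).
\item If the segments $\gD_1,\dots,\gD_{2k}$ have strictly decreasing beginnings and ends, and $\gD_{2i-1}=\nu\gD_{2i}$ for all $i$, then $L(\gD_1+\dots+\gD_{2k})$ is distinguished (\cite{MOS}).
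\end{enumerate}
Only the cases $k=1,2$ of (c) are needed.

\subsection{Families and gradings}\label{subsec:grading}
Let $B=\C[q^{\pm t_1},\dots,q^{\pm t_k}]$, let $B_0$ be its localization at $t=0$, and let $R=\C[[t_1,\dots,t_k]]$ be the completion. The order of vanishing of $f\in R$ at $0$ is $\ord f$. For irreducible $\pi_1,\dots,\pi_k$ on the line of $\rho$, we regard
\begin{equation}\label{eqn:family}
\Pi=\nu^{t_1}\pi_1\times\dots\times\nu^{t_k}\pi_k
\end{equation}
as a representation over $B$ and call it a \emph{family}. We also allow some of the parameters to be set equal. The specialization at $t$ is $\Pi_t$.

The Bernstein block of $\Pi_0$ is equivalent to the category of modules over an affine Hecke algebra $\mathcal H$ of type A, compatibly with induction and unramified twists (\cite{BuK}). The representation corresponding to a module $E$ is $\mathcal P\otimes_{\mathcal H}E$, for a projective generator $\mathcal P$ of the block. The module corresponding to $\Pi$ is free of finite rank over $B$.

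The completion of $\mathcal H$ at the central character of $\Pi_0$ is the completion of a graded quiver Hecke algebra (\cite{BK,Rouquier}). We take the logarithms of the Bernstein generators, less their constant terms, as the polynomial generators $y_r$ (\cite{Webster}). Suitably scaled, they are sent to $y_r+t$ by the twist $\nu^t$, which fixes the other generators. Irreducible modules have unique self-dual gradings, and induction preserves gradings. Therefore the module corresponding to $\Pi\otimes_BR$ is the completion of a graded module, free over $\C[t]=\C[t_1,\dots,t_k]$, where $\deg t_i=2$.

Choose orthogonal homogeneous primitive idempotents $e_\pi$, one for each irreducible $\pi$ with the given cuspidal support. Multiplying by $\sum e_\pi$ gives a Morita equivalence with a basic algebra $A$. We shift degrees so that each self-dual irreducible module becomes a one dimensional $A$-module in degree $0$. The graded $A[t]$-module obtained from $\Pi$ is denoted by $\Pi^\flat$. Thus $e_\pi\Pi^\flat$ is free over $\C[t]$, with one generator for each occurrence of $\pi$ in $\Pi_0$. The degree of the generator is called the degree of that occurrence. We need two facts.
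\begin{enumerate}[(a)]
\item $A$ is zero in negative degrees, and $A_0=\bigoplus\C e_\pi$. Indeed, $A$ is the equivariant Ext algebra of a sum of distinct simple perverse sheaves (\cite{VV}).
\item Order segments lexicographically, by beginning and then by end. Let $(\gD,\gD')$ be the inner product of the corresponding roots, where $[b,e]$ corresponds to $\epsilon_b-\epsilon_{e+1}$. Put
$$c(\gD,\gD')=\begin{cases}0,&\gD>\gD'\\-1,&\gD=\gD'\\-(\gD,\gD'),&\gD<\gD'\end{cases}$$
and extend $c$ biadditively to multisegments. Then $L(\sum\fm_i)$ occurs once in $L(\fm_1)\times\dots\times L(\fm_k)$, in degree $\sum_{i<j}c(\fm_i,\fm_j)$. Similarly, $Z(\sum\fm_i)$ occurs once in $Z(\fm_1)\times\dots\times Z(\fm_k)$, in degree $\sum_{i<j}c(\fm_j,\fm_i)$.
\end{enumerate}
In view of \cite{VV}, the first part of (b) is the formula of \cite{LNT} for the leading term of a product of dual canonical basis vectors. The second part follows by applying the graded automorphism that reverses words, which exchanges $L$ with $Z$ and reverses products.

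\begin{Lem}\label{lem:hom}
Let $\Pi,\Pi'$ be families over the same ring, with $\Hom(\Pi_t,\Pi'_t)\neq0$ for general $t$. Suppose that $\Pi_0$ has a unique irreducible quotient $\pi$, and that $\pi$ occurs once in each of $\Pi_0$ and $\Pi'_0$. Let $v,v'$ be homogeneous generators of $e_\pi\Pi^\flat$ and $e_\pi\Pi'^\flat$. Then the homomorphisms $\Pi\otimes R\to\Pi'\otimes R$ are the multiples of a homogeneous one that sends $v$ to $v'$. Some unit multiple of this homomorphism is defined over $B$. It is surjective if $\pi$ is also the unique irreducible quotient of $\Pi'_0$.
\end{Lem}

\begin{proof}
Homomorphisms of $\mathcal H$-modules are the solutions of a finite system of linear equations over $B$. So there is a nonzero one, and those over $R$ are spanned by those over $B$. By Nakayama's lemma $v$ generates $\Pi^\flat$. A nonzero homomorphism therefore sends $v$ to $fv'$ for some $f\neq0$ in $R$, and it is divisible by $f$. The quotient sends $av$ to $av'$ for all $a\in A[t]$, so it is homogeneous. In the last case $v'$ generates $\Pi'^\flat$.
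\end{proof}

\section{Standard modules}

\subsection{}
For a representation $M$ of $G_n$, let $J_rM$ be the normalized Jacquet module for the standard Levi subgroup $G_{n-r}\times G_r$. The following is a case of the orbit analysis in \cite{MOS}.

\begin{Lem}\label{lem:orbit}
Let $\sigma$ be a representation of $G_r$ of the form $\gd(\gD)$ or $\rho_a\times\dots\times\rho_a$, and let $M$ be a representation of $G_{2N-r}$ of finite length. Then
$$\Per(\sigma\times M)\simeq\Hom_{H_{N-r}\times G_r}(J_rM,\,\C\boxtimes\nu^{-1}\sigma),$$
the right-hand side being zero if $r>N$.
\end{Lem}

\begin{proof}
Filter $\sigma\times M$ by the $H_N$-orbits on the Grassmannian of $r$-dimensional subspaces $W$. An orbit is determined by the rank $2j$ of the symplectic form on $W$. The image of the stabilizer in $G_r\times G_{2N-r}$ contains the unipotent radicals of the parabolic subgroups of types $(r-2j,2j)$ and $(2N-2r+2j,r-2j)$. It also contains $H_j\subset G_{2j}$. All constituents of the Jacquet modules of $\sigma$ are generic, so by \S\ref{subsec:per}(a) the orbits with $j>0$ carry no invariant form.

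The orbit with $j=0$ is closed. Its stabilizer is a parabolic subgroup of $H_N$ with Levi factor $\{\mathrm{diag}(g,h,g^*)\}$, where $g\in G_r$, $h\in H_{N-r}$ and $g^*$ is conjugate to the transpose inverse of $g$. The modular character of the stabilizer is $\nu(g)^{2N-r+1}$. The normalizations of induction and of $J_r$ contribute $\nu(g)^N$ and $\nu(g)^{N-r}$. Frobenius reciprocity now gives the statement.
\end{proof}

\subsection{}
We apply the lemma with a suitable choice of the first factor.

\begin{Prop}\label{prop:necessary}
If $\Per(\gl(\fm))\neq0$, then $\fm$ is of Speh type. If no segment of $\fm$ is repeated, then $\dim\Per(\gl(\fm))\leq1$.
\end{Prop}

\begin{proof}
Choose a line that meets $\fm$. Among the segments of $\fm$ on this line with largest end, take a longest one and write it as $\nu\gD$, with $\gD=[b,e]$. List the other segments on the line by decreasing end and, for equal ends, by decreasing beginning. Put those on other lines last. Then $\gl(\fm)=\gd(\nu\gD)\times M$, where $M$ is the product over the list.

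By the geometric lemma and (\ref{eqn:jac}), $J_rM$ has a filtration with subquotients $M_1\boxtimes M_2$ obtained as follows. Each segment of the list is cut into a lower and an upper part, either of which may be empty. Then $M_2$ is the product over the lower parts and $M_1$ is the product over the upper parts, both in the order of the list. Such a subquotient contributes to Lemma \ref{lem:orbit} only if $\gd(\gD)$ is a quotient of $M_2$. By duality and (\ref{eqn:jac}), this means that the nonempty lower parts are consecutive pieces of $\gD$, in \emph{increasing} order.

The last piece contains $\rho_e$, so it comes from a segment with end at least $e$. The same then holds for the earlier pieces. The first piece comes from a segment with beginning $b$, hence from $[b,e]$ or $[b,e+1]$. The latter does not occur in $\fm$, since it is longer than $\nu\gD$. A second piece would have to come from a later segment with end $e$ and beginning greater than $b$, and the list has no such segment. So there is one piece, and it is a whole copy of $\gD$.

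If $\gD$ occurs $\mu$ times in $\fm$, we conclude that $\Per(\gl(\fm))=0$ when $\mu=0$, and otherwise
$$\dim\Per(\gl(\fm))\leq\mu\,\dim\Per(\gl(\fm-\gD-\nu\gD)).$$
Both statements follow by induction.
\end{proof}

\section{Products of Speh representations}

Until \S\ref{subsec:summary} the multisegment $\fn$ lies on the line of $\rho$.

\begin{Notation}
Write $\fn=\gD_1+\dots+\gD_k$, with $\gD_i=[b_i,e_i]$ and $b_1\geq\dots\geq b_k$. Define two families
\begin{align*}
U(\fn)&=\nu^{t_1}u(\gD_1)\times\dots\times\nu^{t_k}u(\gD_k),\\
V(\fn)&=\nu^{t_k}u(\gD_k)\times\dots\times\nu^{t_1}u(\gD_1).
\end{align*}
Let $n_a$ be the number of segments of $\fn$ containing $\rho_a$, and put
$$\pi(\fn)=L(\fn+\nu\fn),\qquad\zeta(\fn)=Z\Big(\sum_an_a[a,a+1]\Big).$$
\end{Notation}

By \S\ref{subsec:grading}(b), each of $\pi(\fn)$ and $\zeta(\fn)$ occurs once in $U(\fn)_0$ and once in $V(\fn)_0$. Note that $\zeta(\fn)$ is unchanged by elementary operations.

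\subsection{}
We first determine heads and socles.

\begin{Lem}\label{lem:head}
\begin{enumerate}
\item $U(\fn)_0$ has head $\pi(\fn)$ and socle $\zeta(\fn)$.
\item $V(\fn)_0$ has head $\zeta(\fn)$ and socle $\pi(\fn)$.
\item $\dim\Per(V(\fn)_0)\leq1$.
\end{enumerate}
\end{Lem}

\begin{proof}
The product of the $u(\gD_i)$ with a given beginning $b_i=b$ is irreducible by (\ref{eqn:nested}). It is therefore a quotient of the product of the corresponding $\gd(\nu\gD_i)$, with beginning $b+1$, followed by the $\gd(\gD_i)$, with beginning $b$. Multiplying over decreasing $b$ shows that $U(\fn)_0$ is a quotient of $\gl(\fn+\nu\fn)$. So its head is $\pi(\fn)$.

Put $x_a=u([a])=Z([a,a+1])$. We claim that
\begin{equation}\label{eqn:embed}
U(\fn)_0\hookrightarrow\prod_{a\text{ decreasing}}x_a^{\times n_a}.
\end{equation}
By induction the product of the first $k-1$ factors embeds in such a product, and only $a\geq b_k$ occur there. Write $\gD_k=[b,e]$. By (\ref{eqn:nested}), $u([b,e])$ commutes with $x_a$ for $b\leq a\leq e$. Move it so that it directly follows the $x_a$ with $a\geq e$, and use the embedding $u([b,e])\hookrightarrow x_e\times u([b,e-1])$. Repeating this with $u([b,e-1])$, and so on, gives (\ref{eqn:embed}). The right-hand side of (\ref{eqn:embed}) has socle $\zeta(\fn)$ by \cite{Zel}. This proves (1), and (2) follows by duality.

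By the dual of (\ref{eqn:embed}), $V(\fn)_0$ is a quotient of
$$I=\prod_{a\text{ increasing}}\big(\rho_{a+1}^{\times n_a}\times\rho_a^{\times n_a}\big).$$
Let $a$ be smallest with $n_a\neq0$, and write $I=\rho_{a+1}^{\times n_a}\times\rho_a^{\times n_a}\times I'$. Since $\rho_a$ is not in the support of $I'$, Lemma \ref{lem:orbit} with $\sigma=\rho_{a+1}^{\times n_a}$ and the geometric lemma give $\Per(I)\simeq\Per(I')$. Now (3) follows by induction.
\end{proof}

\subsection{}
From now on the gradings of $U(\fn)^\flat$ and $V(\fn)^\flat$ are shifted so that the heads of $U(\fn)_0$ and $V(\fn)_0$ occur in degree $0$.

\begin{Lem}\label{lem:depth}
The socles of $U(\fn)_0$ and $V(\fn)_0$ occur in degree $\ell_1(\fn)+\ell_2(\fn)$. The $\C[t]$-module $V(\fn)^\flat$ is generated in degrees at most $\ell_1(\fn)+\ell_2(\fn)$.
\end{Lem}

\begin{proof}
By \S\ref{subsec:grading}(b), the degree of $\zeta(\fn)$ minus that of $\pi(\fn)$ in $U(\fn)_0$ is a sum over pairs $i<j$. Write $\gD_i=\gD=[b,e]$ and $\gD_j=\gD'=[b',e']$. If $b=b'$ the pair contributes $0$, by (\ref{eqn:nested}). Assume $b>b'$.

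The number $c([a',a'+1],[a,a+1])$ is $-1$ if $a=a'$, is $1$ if $a=a'+2$, and is $0$ otherwise. So the contribution of the pair to the degree of $\zeta(\fn)$ is
$$|\gD\cap\nu^2\gD'|-|\gD\cap\gD'|=|\gD\cap\{\rho_{e'+1},\rho_{e'+2}\}|-|\gD\cap\{\rho_{b'+1}\}|.$$
Its contribution to the degree of $\pi(\fn)$ is $c(\gD+\nu\gD,\gD'+\nu\gD')=c(\gD,\nu\gD')$. This is $-1$ if $b=b'+1$ and $e\leq e'+1$, and is $0$ otherwise.

When $b\geq b'+2$ the difference is $|\gD\cap\{\rho_{e'+1},\rho_{e'+2}\}|$. When $b=b'+1$ it is $1$ if $e>e'$ and $0$ if not. In every case it equals the number of $s\in\{1,2\}$ with $\gD'\prec_s\gD$. This proves the statement for $U(\fn)$.

Since $c(\gD,\gD')+c(\gD',\gD)=-(\gD,\gD')$, reversing the product changes the sign of the difference. This gives the statement for $V(\fn)$. Finally, by \S\ref{subsec:grading}(a), the top degree part of a finite dimensional graded $A$-module lies in its socle.
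\end{proof}

\subsection{}
By a \emph{form} on a family we mean an $H_N$-invariant $B$-linear map to $B$. It is \emph{unimodular} if its specialization at $t=0$ is nonzero, that is, if its values generate the unit ideal of $B_0$. By \S\ref{subsec:per}(b) and (c) there are nonzero forms
$$\eta_\fn\text{ on }U(\fn)\quad\text{and}\quad\xi_\fn\text{ on }V(\fn).$$
We divide each by the greatest common divisor of its values.

\begin{Prop}\label{prop:unimodular}
The forms $\xi_\fn$ and $\eta_\fn$ are unimodular.
\end{Prop}

\begin{proof}
It suffices to show that the values generate a principal ideal $J$ of $B_0$. Let $\mathfrak p$ be the maximal ideal of $B_0$. For $\xi_\fn$, the dual of $J/\mathfrak pJ$ embeds in $\Per(V(\fn)_0)$. So $J$ is principal by Lemma \ref{lem:head}(3).

For $\eta_\fn$ we use the family $\Lambda$ with the $2k$ factors $\nu^{t_i}\gd(\nu\gD_i)$ and $\nu^{t_i}\gd(\gD_i)$, ordered by decreasing beginning. Among the factors with a given beginning, the $\nu\gD_i$ come first, with $i$ increasing, and the $\gD_i$ follow, with $i$ decreasing. Then $\Lambda_0=\gl(\fn+\nu\fn)$.

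\noindent{\bf Step 1.} \emph{$\Lambda$ has a unimodular form.} Put $\tau=\nu^{t_1}\gd(\gD_1)$, a representation of $G_r$. Then
$$\Lambda=\nu\tau\times M,\qquad M=M'\times\tau\times M'',$$
and all segments in $M''$ have beginning less than $b_1$. The family $M'\times M''$ is the analogue of $\Lambda$ for $\fn-\gD_1$, so by induction it has a unimodular form.

Over $B_0$, the module $J_rM$ is a direct sum according to the cuspidal support of its $G_r$-constituents at $t=0$. Apply the geometric lemma to the two blocks $M'\times\tau$ and $M''$. By (\ref{eqn:jac}), any contribution of $M''$ to the factor $G_r$ involves some $\rho_a$ with $a<b_1$. Hence the summand with support $\gD_1$ is induced from the corresponding summand of $J_r(M'\times\tau)$ and from $M''$. The canonical surjection $J_r(M'\times\tau)\to M'\boxtimes\tau$ then gives a surjection
$$J_rM\longrightarrow(M'\times M'')\boxtimes\tau.$$
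Only finitely many elements of $B\smallsetminus\mathfrak p$ have to be inverted for this.

Compose with the form on $M'\times M''$, pair with $\nu\tau$ as in Lemma \ref{lem:orbit}, and integrate over the closed orbit. The orbit is compact, so the integral is a finite sum. A section with small support shows that some value is a unit of $B_0$. Clearing denominators gives a unimodular form $\theta$ on $\Lambda$.

\noindent{\bf Step 2.} For general $t$, $\Lambda_t$ is a standard module without repeated segments and $U(\fn)_t$ is its irreducible quotient. Lemmas \ref{lem:hom} and \ref{lem:head} give $\varphi:\Lambda\to U(\fn)$ that is surjective over $B_0$. By Proposition \ref{prop:necessary}, $\eta_\fn\circ\varphi=c\,\theta$ for a rational function $c$. The values of $\eta_\fn$ therefore generate $cB_0$.
\end{proof}

\section{An estimate}\label{sec:estimate}

\subsection{}
Suppose that $\gD_j\prec_1\gD_i$, and let $\fn'$ be the result of the corresponding elementary operation. Restrict $V(\fn)$ to $t_i=t_j$. We view $V(\fn')$ as a family over the same ring, by giving the parameter $t_i=t_j$ to the union and to the intersection. Put $S=R/(t_i-t_j)$.

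\begin{Lem}\label{lem:edge}
There are a surjection $\psi:V(\fn)\otimes S\to V(\fn')\otimes S$, homogeneous of degree $0$, and a unit $c\in S$, so that $\xi_\fn=c\,\xi_{\fn'}\circ\psi$ over $S$.
\end{Lem}

\begin{proof}
Let $t$ be general subject to $t_i=t_j$. Then $V(\fn')_t$ is irreducible by (\ref{eqn:nested}). By Lemma \ref{lem:head}(2), applied on each line, it is the head of $V(\fn)_t$. At $t=0$ both families have head $\zeta(\fn)$, in degree $0$. So Lemma \ref{lem:hom} gives $\psi$.

Let $X\subset S^2$ be the image of $(\xi_\fn,\xi_{\fn'}\circ\psi)$. The dual of $X\otimes_S\C$ embeds in $\Per(V(\fn)_0)$, so $X$ is cyclic by Lemma \ref{lem:head}(3). Both projections $X\to S$ are onto by Proposition \ref{prop:unimodular}. Thus $X$ is generated by $(c,1)$ for a unit $c$.
\end{proof}

\subsection{}
A form $\xi$ on a family $\Pi$ and an element $p\in\mathcal P$ give a $\C[t]$-linear map
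$$\xi^p:\Pi^\flat\to R,\qquad\xi^p(x)=\xi(p\otimes x).$$

\begin{Prop}\label{prop:estimate}
For all $p\in\mathcal P$ and all homogeneous $x\in V(\fn)^\flat$,
$$2\ord\xi_\fn^p(x)\geq\deg x+\dmin(\fn).$$
\end{Prop}

\begin{proof}
Write $\xi_\fn^p$ as a formal sum of homogeneous $\C[t]$-linear maps $f_m:V(\fn)^\flat\to\C[t]$, where $f_m$ has degree $m$. We must show that $f_m=0$ for $m<\dmin(\fn)$. Fix such an $m$, and assume the proposition for all $\fn'<\fn$.

Let $\gD_j\prec_1\gD_i$ and let $\fn'$ be as above. Then $m<\dmin(\fn)\leq\dmin(\fn')$. By Lemma \ref{lem:edge} and the inductive hypothesis, $f_m$ vanishes modulo $t_i-t_j$. There are $\ell_1(\fn)$ linked pairs, and they give pairwise coprime linear forms. Hence
$$f_m=f\cdot\prod_{\gD_j\prec_1\gD_i}(t_i-t_j),$$
where $f:V(\fn)^\flat\to\C[t]$ has degree
$$m-2\ell_1(\fn)<d(\fn)-2\ell_1(\fn)=-\ell_1(\fn)-\ell_2(\fn).$$
By Lemma \ref{lem:depth}, $f$ sends a set of generators into negative degrees. So $f=0$. This also covers the case in which $\fn$ has no linked pair.
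\end{proof}

\section{Symplectic periods}

\subsection{}
We now compare the two forms. Write $U,V,\xi,\eta,\ell_s$ without reference to $\fn$. For general $t$, $U_t$ and $V_t$ are irreducible and isomorphic. So Lemmas \ref{lem:hom} and \ref{lem:head} give homomorphisms
$$\iota:U\to V,\qquad\iota':V\to U.$$
By Lemma \ref{lem:depth}, each is a unit of $R$ times a homogeneous map of degree $\ell_1+\ell_2$. Therefore $\iota'\circ\iota$ is multiplication by a function $g$ with
\begin{equation}\label{eqn:g}
\ord g=\ell_1+\ell_2.
\end{equation}
Invariant forms are unique for general $t$, and $\xi$ and $\eta$ are unimodular. So there are $h,h'\in B_0$ with
$$\xi\circ\iota=h\,\eta,\qquad\eta\circ\iota'=h'\xi,\qquad hh'=g.$$

\begin{Lem}\label{lem:h}
$\ord h\leq\ell_1$.
\end{Lem}

\begin{proof}
By (\ref{eqn:g}) it suffices to show that $t_i-t_j$ divides $h'$ whenever $\gD_j\prec_2\gD_i$. Let $t$ be general subject to $t_i=t_j$. The head of $U_t$ is
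$$L=\nu^{t_i}L(\nu\gD_i+\gD_i+\nu\gD_j+\gD_j)\times\prod_{l\neq i,j}\nu^{t_l}u(\gD_l).$$
Since $b_i\geq b_j+2$ and $e_i\geq e_j+2$, the four segments form a ladder. So $L$ is distinguished, by \S\ref{subsec:per}(b) and (c). Now $U_t$ is a quotient of a standard module without repeated segments, so $\dim\Per(U_t)\leq1$ by Proposition \ref{prop:necessary}. It follows that $\eta_t$ factors through $L$.

On the other hand, $\zeta(\gD_i+\gD_j)$ is not isomorphic to $\pi(\gD_i+\gD_j)$, since by Lemma \ref{lem:depth} they occur in different degrees. By Lemma \ref{lem:head}(2), $L$ is then not a quotient of $V_t$. Thus $\eta_t\circ\iota'_t=0$, and $h'$ vanishes on $t_i=t_j$.
\end{proof}

\begin{Prop}\label{prop:sufficient}
If $d(\fn)=\dmin(\fn)$, then $L(\fn+\nu\fn)$ is distinguished.
\end{Prop}

\begin{proof}
The specialization $\eta_0$ is nonzero by Proposition \ref{prop:unimodular}. We show that it vanishes on the maximal subrepresentation of $U_0$.

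Let $v$ be the generator of $e_{\pi(\fn)}U^\flat$, of degree $0$. By \S\ref{subsec:grading}(a), the maximal subrepresentation corresponds to the image of $A_{>0}v$ at $t=0$. It is therefore spanned by the images of the vectors $p\otimes av$, with $p\in\mathcal P$ and $a\in A$ homogeneous of positive degree. Up to a unit, $\iota(av)$ is homogeneous of degree greater than $\ell_1+\ell_2$. Proposition \ref{prop:estimate} gives
$$2\ord\big(h\,\eta^p(av)\big)=2\ord\xi^p(\iota(av))>(\ell_1+\ell_2)+(\ell_1-\ell_2)=2\ell_1.$$
By Lemma \ref{lem:h}, $\ord\eta^p(av)>0$, as required.
\end{proof}

The hypothesis is easy to verify in the following situation.

\begin{Lem}\label{lem:tight}
If $\fn$ has no tight pair, then $d(\fn)=\dmin(\fn)$.
\end{Lem}

\begin{proof}
A pair satisfies $\prec_1$ but not $\prec_2$ exactly when it is tight. It satisfies $\prec_2$ but not $\prec_1$ exactly when $b=e'+2$. So $d=\beta-\gamma$, where $\beta$ counts tight pairs and $\gamma$ counts pairs consisting of a beginning $b$ and an end $e'$ with $b=e'+2$. An elementary operation either preserves the multisets of beginnings and ends or deletes one element from each. Thus it does not increase $\gamma$. For $\fn'\leq\fn$ we get
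$$d(\fn')\geq-\gamma(\fn')\geq-\gamma(\fn)=d(\fn).\qedhere$$
\end{proof}

\subsection{}\label{subsec:examples}
Some examples are listed in the following table.

\begin{center}
\begin{tabular}{|l|l|c|c|c|c|c|}
\hline
&$\fn$&$\ell_1$&$\ell_2$&$d$&$\dmin$&$\pi(\fn)$ distinguished\\
\hline\hline
1.&$[0]+[2]$&0&1&$-1$&$-1$&yes\\
2.&$[0,6]+[2,10]+[4,8]$&2&2&0&0&yes\\
3.&$[0]+[1,5]+[2,3]$&1&1&0&0&yes\\
\hline
4.&$[0]+[1]$&1&0&1&0&no\\
5.&$[0]+[1]+[2]$&2&1&1&0&yes\\
\hline
\end{tabular}
\end{center}

Proposition \ref{prop:sufficient} applies to the first three. In the first, $\fn+\nu\fn$ is a ladder. In the second it is regular but not a ladder. The third has a tight pair.

The last two show that $d(\fn)=\dmin(\fn)$ cannot be omitted, and that it is not necessary. In the fourth, $\pi(\fn)=\rho_1\times Z([0,2])$. The relevant Jacquet module of $Z([0,2])$ is $Z([0,1])\boxtimes\rho_2$, so $\pi(\fn)$ is not distinguished, by Lemma \ref{lem:orbit}. In the fifth, $\pi(\fn)=Z([0,3])\times Z([1,2])$, which is distinguished by \S\ref{subsec:per}(b) and (c).

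\subsection{}\label{subsec:summary}
We collect the results, now allowing any number of cuspidal lines.

\begin{Thm}\label{thm:main}
Let $L(\fm)$ be an irreducible representation of $GL(2N,F)$.
\begin{enumerate}
\item If $L(\fm)$ is distinguished, then $\fm=\fn+\nu\fn$ for some multisegment $\fn$.
\item If $\fm=\fn+\nu\fn$ and $d(\fn')\geq d(\fn)$ for all $\fn'\leq\fn$, then $L(\fm)$ is distinguished. This applies in particular when $\fn$ has no tight pair.
\item If $\fm$ is regular, then $L(\fm)$ is distinguished if and only if $\fm=\fn+\nu\fn$ for some $\fn$.
\end{enumerate}
\end{Thm}

\begin{proof}
Part (1) follows from Proposition \ref{prop:necessary}. In (2), the function $d$ is a sum over lines, so the hypothesis holds on each line. The representation $L(\fm)$ is the product of its parts on the different lines. Now apply Proposition \ref{prop:sufficient}, \S\ref{subsec:per}(b) and Lemma \ref{lem:tight}.

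For (3), suppose that $\gD'\prec_1\gD$ is a tight pair in $\fn$. Then $\nu\gD'$ and $\gD$ are two segments of $\fn+\nu\fn$ with the same beginning or the same end. So $\fn$ has no tight pair when $\fn+\nu\fn$ is regular, and (3) follows from (1) and (2).
\end{proof}

\end{document}
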